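# Hysteresis, entropy, and state variables in solids: the exact order of history dependence on a finite timescale

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solid has many long-lived states under the same external conditions. Shirai has concluded that its thermodynamics must be written in terms of all time-averaged atom positions. We determine how large an error can result from omitting them. We consider all lattice solids in dimension $d\ge2$ with bounded finite-range interactions and heat-bath dynamics. When the temperature or a field is swept in a time $\tau$, the hysteresis loop area and the error of the Clausius integral are at most $C(\ln\tau)^{-1/[2(d-1)]}$ per site. The bound is uniform in the sample size and holds across any phase transition. This order is attained, by an Ising solid with pair interactions under one linear sweep of a uniform field. The worst-case law in three dimensions is thus $(\ln\tau)^{-1/4}$, rather than the nucleation law $(\ln\tau)^{-1/2}$. If the mean energy and the mean response are taken as the state variables, the entropy per site is fixed to within the square of this error.

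## I. INTRODUCTION

### A. How much do the state variables matter?

Shirai [1] has argued that temperature and volume do not specify the state of a solid. In his theory the state variables are the time-averaged positions of all atoms, and the fundamental relation of equilibrium reads

$$S=S(T,\{\bar{\mathbf R}_j\}).\tag{1}$$

A solid then has many equilibrium states under the same external conditions. Hysteresis is a passage through such states, and along it the Clausius integral need not give the entropy change. Each state has a finite lifetime, so these statements refer to a timescale $\tau$. The theory is qualitative. It does not say how much the atom positions can matter on a given timescale.

*Frozen entropy.* The division of the entropy into an active and a frozen part goes back to Palmer [2]. Biroli and Kurchan [3] stressed that in finite dimensions it depends on $\tau$. Whether calorimetry measures the active part or the total has been disputed [4,5], and the answer involves the entropy produced during the measurement.

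*Slow driving.* If the sweep is slower than every relaxation process, the entropy production is of order $1/\tau$ [6]. A macroscopic solid with frozen variables is outside this regime. For the Ising ferromagnet, Thomas and Dhar [7] argued from droplet nucleation that the loop area is of order $(\ln\tau)^{-1/(d-1)}$. Schonmann [8] proved the underlying lifetime estimate at low temperature.

The closest precursor of our exponent is due to Sausset, Biroli, and Kurchan [9]. They estimated that a stressed three-dimensional solid flows by nucleating relaxed droplets, which corresponds to a stress of order $(\ln\tau)^{-1/4}$. That argument is heuristic and concerns one relaxation channel. It does not show that any solid is so slow.

*Local equilibrium.* Holley [10] proved, without a rate, that translation-invariant stochastic Ising models approach Gibbs states. A region of side $w$ relaxes within a time exponential in $w^{d-1}$ [11]. Related arguments connect relaxation times with static lengths [12] and give area laws for metastable states [13].

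### B. Purpose and construction of this paper

We find the exact order of the largest possible history dependence. The free-energy estimate from which we start is a quantitative form of the known local-equilibrium argument. To our knowledge, the universal bound on hysteresis and the solid that attains it are new.

Section II defines the problem and states the results. Section III proves the upper bound. Section IV constructs the extremal solid. Section V returns to calorimetry, and Sec. VI is a summary. Two technical lemmas are proved in the Appendices.

## II. ANALYSIS OF THE PROBLEM: THE SIZE OF HISTORY DEPENDENCE

### A. Solids and their dynamics

Each cell of a lattice has finitely many local arrangements, which play the part of the discrete positions in Eq. (1). We set $k_{\rm B}=1$.

**Definition 1: (Solid)** *A solid consists of $N$ sites of $\mathbb Z^d$, $d\ge2$, each with $q$ states. In units of $T$, its Hamiltonian is*
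$$\mathcal H_\lambda=\mathcal H_0-\lambda V,\qquad 0\le\lambda\le1 .$$
*Both $\mathcal H_0$ and $V$ are sums of terms, each involving sites whose coordinates differ by at most $R$. For every site, the oscillations (maximum minus minimum) of all terms of $\mathcal H_0$ and $V$ that contain it add up to at most $\kappa$.*

No periodicity is assumed. In an isothermal sweep, $\lambda$ is the field divided by $T$ and $V$ is the conjugate response. In a temperature sweep, $\mathcal H=\beta U-S_{\rm v}$ and $\lambda$ is affine in $\beta=1/T$. Here $U$ is the energy and $S_{\rm v}$ is an optional configuration-dependent vibrational entropy.

The Gibbs distribution is $\pi_\lambda=e^{-\mathcal H_\lambda-\psi(\lambda)}$. The function $\psi$ is convex on the real line, and $\psi'=\pi_\lambda(V)$ stays in an interval of length $\kappa N$. Every single-site conditional probability is at least $e^{-\kappa}/q$. Hence the configuration $\sigma_K$ on any set $K$ satisfies

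$$\pi_\lambda(\sigma_K)\ge(qe^\kappa)^{-|K|}.\tag{2}$$

Each site is resampled at rate one from its conditional distribution under $\pi_{\lambda(t)}$. We write $\mu_t$ for the law at time $t$ and $S$ for its Shannon entropy.

### B. Entropy balance and hysteresis

The entropy production rate is $\dot\Sigma=\dot S-\sum_\sigma\dot\mu_t(\sigma)\mathcal H_\lambda(\sigma)\ge0$. Its integral

$$\Sigma=\Delta S-\int\frac{dQ}{T}$$

is the error of the calorimetric method. If $S_{\rm v}$ is present, $\Delta S$ here includes the change in its mean.

The excess free energy is the relative entropy $D=D(\mu_t\|\pi_\lambda)=\mu_t(\mathcal H_\lambda)-S+\psi$. Differentiation gives

$$\dot D=-\dot\Sigma+\dot\lambda\,[\psi'(\lambda)-\mu_t(V)].\tag{3}$$

For a cycle $0\to1\to0$, the loop area $\mathcal A=-\oint\mu(V)\,d\lambda$ is therefore

$$\mathcal A=\Sigma+D_{\rm final}-D_{\rm initial}.\tag{4}$$

### C. Orientation of study

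For $\tau\ge3$, put

$$\delta=(\ln\tau)^{-1/(d-1)} .$$

**Definition 2: (Aged sample)** *A sample is aged if $|\dot\lambda|\le1/\tau$ throughout the preceding time $\tau$. Its state before that is arbitrary, and may be a single configuration.*

Let $S_{\rm eq}(e,y)$ be the largest entropy of a law with $\mu(\mathcal H_0)=e$ and $\mu(V)=y$.

**Theorem 1: (Universal bounds)** *There is a constant $C$, depending only on $d,q,R,\kappa$, with the following properties.*

*(i) Every aged sample satisfies*
$$0\le S_{\rm eq}\big(\mu(\mathcal H_0),\mu(V)\big)-S(\mu)\le D\le CN\delta .\tag{5}$$

*(ii) If an aged sample is swept monotonically with $|\dot\lambda|\le1/\tau$, then*
$$\int|\mu(V)-\psi'(\lambda)|\,|d\lambda|\le CN\sqrt\delta,\qquad \Sigma\le CN\sqrt\delta .\tag{6}$$

**Theorem 2: (Attainment of the bound)** *For every $d\ge2$ there are $\kappa$ and $c>0$ such that the following holds with $q=2$, $R=3$, and pair interactions. The sweep is $\lambda=t/\tau$ and the initial state is arbitrary.*

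*(i) For every sufficiently large $\tau$ there are arbitrarily large solids with $\Sigma\ge cN\sqrt\delta$.*

*(ii) There is one infinite solid whose restrictions to growing centered cubes satisfy*
$$\liminf_{N\to\infty}\frac\Sigma N\ge \frac{c\sqrt\delta}{(\ln\ln\tau)^{2}}$$
*for every sufficiently large $\tau$.*

With Eqs. (3) and (4), the two theorems give the main result.

**Corollary 1: (Exact order of history dependence)** *Consider aged solids of the class in Theorem 2, swept at speed $1/\tau$. Per site, the largest loop area, the largest calorimetric error, and the largest integrated deviation from the equilibrium response are all of exact order $(\ln\tau)^{-1/[2(d-1)]}$ as $\tau\to\infty$.*

The idea behind the square root is as follows. A frozen state can store a free energy of order $\delta$ per site, and one nucleation event releases this amount. In a uniform ferromagnet that happens once per sweep. Convexity of $\psi$, however, leaves room to store the free energy again about $\delta^{-1/2}$ times. Section IV builds a solid that does so.

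## III. THERMODYNAMICS OF AN AGED SOLID

### A. Local equilibrium

Let $\pi=\pi_\lambda$. Let $\mathcal E(f)=\sum_x\pi({\rm Var}_xf)$, where ${\rm Var}_x$ is the conditional variance in the variable at $x$. For a set $K$ of sites, define

$$\mu^K(\sigma)=\mu(\sigma_K)\,\pi(\sigma\,|\,\sigma_K).$$

This law is in equilibrium once the configuration on $K$ is given.

**Lemma 1: (Local equilibrium)** *Suppose the sites outside $K$ fall into groups, each contained in a cube of side $w$, and no term involves two groups. Put $A_w=\exp(d2^dR\kappa w^{d-1})$. Then, for every law $\mu$ and function $f$,*
$$D(\mu\|\mu^K)\le A_w\dot\Sigma,\qquad \pi\big[(f-\pi(f|\sigma_K))^2\big]\le A_w\mathcal E(f).\tag{7}$$

The proof is in Appendix A.

### B. The fundamental relation

Let $K$ consist of the sites with some coordinate congruent to one of $z,\dots,z+R-1$ modulo $w$. Lemma 1 applies to this set. By averaging over $z$, we may choose it with $|K|\le dRN/w$.

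The chain rule and Eqs. (2) and (7) give

$$D=D(\mu_K\|\pi_K)+D(\mu\|\mu^K)\le B+A_w\dot\Sigma,\qquad B=\frac{dR(\kappa+\ln q)N}{w}.$$

Equation (3) then yields $\dot D\le-(D-B)/A_w+\kappa N/\tau$. Any initial state has $D\le(\kappa+\ln q)N$. After a time $\tau$, therefore,

$$D\le B+\frac{\kappa NA_w}{\tau}+(\kappa+\ln q)Ne^{-\tau/A_w}.$$

Take the largest integer $w\ge1$ with $A_w\le\sqrt\tau$. Then $1/w\le C\delta$, and so $D\le CN\delta$. If there is no such $w$, then $\delta$ is bounded below and the estimate is trivial.

A law $\nu$ with the same two means as $\mu$ has $S(\nu)\le\nu(\mathcal H_\lambda)+\psi=S(\mu)+D$. This proves Eq. (5).

### C. The bound on hysteresis

For every real $\lambda'$, the Gibbs variational principle gives

$$\psi(\lambda')\ge S(\mu)-\mu(\mathcal H_{\lambda'})=\psi(\lambda)-D+(\lambda'-\lambda)\mu(V).$$

Take $\lambda'=\lambda\pm h$ and use convexity. The result is

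$$|\mu(V)-\psi'(\lambda)|\le\psi'(\lambda+h)-\psi'(\lambda-h)+D/h .$$

The difference of derivatives has integral at most $2h\kappa N$ over all $\lambda$. The sample remains aged during the sweep, so $D\le CN\delta$ throughout. The choice $h=\sqrt\delta$ proves the first bound in Eq. (6). Integrating Eq. (3) proves the second. ∎

## IV. A SOLID WITH THE LARGEST POSSIBLE HYSTERESIS

In this section and Appendix B, $C$ depends only on $d$. The constants $J,G,b_0$ are fixed in Sec. IV B, and the integer $m$ is large.

### A. Construction

A *grain* is a cube $Q$ of side $\ell$ with three Ising spins $\varphi_x,s_x,s'_x$ at each point. We place them on consecutive lattice sites along the first axis. Thus $q=2$, $R=3$, and $N=3\ell^d$. Put

$$n=m^d,\qquad b=b_0m,\qquad \ell=G(mb)^d=Gb_0^dn^2,\qquad a=\ell^{d-1}.\tag{8}$$

Divide $Q$ into *cells* of side $mb$. There are exactly $Ga$ cells. Divide each cell into $n$ *blocks* of side $b$, labelled $i=1,\dots,n$.

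Choose one corner $x(B)$ of each block $B$ as its *contact*. Let $\Gamma_i$ be the set of the $Ga$ contacts with label $i$. Introduce the thresholds $\theta_k=(2k-1)/(4n)$ for $k=1,\dots,2n$, and put $g=J/4$. The Hamiltonian is

$$\mathcal H_\lambda=J\sum_{\langle xy\rangle\subset Q}\mathbf 1[\varphi_x\ne\varphi_y]+\sum_B\mathcal H_B ,$$

where a block with label $i$ contributes

$$\begin{aligned}\mathcal H_B={}&J\sum_{\langle xy\rangle\subset B}\big(\mathbf 1[s_x\ne s_y]+\mathbf 1[s'_x\ne s'_y]\big)-\sum_{x\in B}\big[(\lambda-\theta_{2i-1})s_x+(\lambda-\theta_{2i})s'_x\big]\\&-(-1)^ig\,\varphi_{x(B)}\big(s_{x(B)}-s'_{x(B)}\big).\end{aligned}$$

The field couples uniformly to $V=\sum_x(s_x+s'_x)$, while the spins $\varphi$ carry no moment. For $J\ge4$ we may take $\kappa=3dJ$. The frozen variable will be the sign of $M=\sum_x\varphi_x$.

Let $\langle s\rangle_h$ be the mean contact spin of one isolated block layer in a field $h$. Put

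$$F(h)={\rm artanh}\big(\langle s\rangle_h\tanh g\big).$$

Summing over a layer with contact weight $e^{\pm g\varphi s}$ gives a factor proportional to $1\pm\varphi\langle s\rangle_h\tanh g$, and hence to $e^{\pm\varphi F(h)}$. The spins $\varphi$ therefore have exactly the distribution of an Ising ferromagnet with field $(-1)^iu_i$ on $\Gamma_i$, where

$$u_i(\lambda)=F(\lambda-\theta_{2i-1})-F(\lambda-\theta_{2i}).\tag{9}$$

The function $u_i$ is a pulse centered at $\lambda_i=(i-\tfrac12)/n$. One monotone sweep thus applies $n$ pulses of alternating sign.

### B. Static estimates

Let $P_0$ be the zero-field Ising measure on $Q$, with weight $e^{-J}$ for each broken bond. For $0<\rho<1/2$, let $E$ be the event that at least $\rho\ell^d$ of the spins $\varphi$ are negative.

**Lemma 2: (Low-temperature estimates)** *There is $\alpha=\alpha(d)\in(0,1)$ such that the following hold for $J\ge J_0(d)$, $b_0^d\ge8J$, and large $m$.*

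*(a) $F$ is odd and increasing, $F<g$, and $\zeta:=g-F(1/(8n))\le Ce^{-J/2}$.*

*(b) $P_0(\varphi=+1\text{ on }K)\ge\frac12\exp(-Ce^{-J}|K|)$ for every $K\subset Q$.*

*(c) $P_0(|M|\le2)\le e^{-100\alpha Ja}$.*

*(d) For every $j$,*
$$P_0\Big[\mathbf 1_E\,e^{-g\sum_{x\in\Gamma_j}(1-\varphi_x)}\Big]\le\exp\big[-(\rho J/2-Ce^{-J/2})Ga\big].$$

The proof is in Appendix B. We now fix the constants, in this order.

1. Choose $\eta=\eta(d)\in(0,1)$ so that $w=\lceil\eta\ell\rceil$ gives $A:=A_{9w}\le e^{\alpha Ja}$ for large $\ell$. The choice is independent of $J$, since $\ln A_{9w}$ is proportional to $Jw^{d-1}$.
2. Put $\rho=\alpha\eta/(3d^2)$.
3. Choose an integer $G$ with $\rho G/2\ge8d^2/\eta+7\alpha$.
4. Choose $J\ge J_0$ with $\alpha J\ge4$ and $Ce^{-J/2}(G+2d/\eta)\le1/4$, where $C$ is the constant of Lemma 2.
5. Choose an integer $b_0$ with $b_0^d\ge8J$.

We treat sweep times in the window

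$$e^{8\alpha Ja}\le\tau\le e^{32\alpha Ja}.\tag{10}$$

For $z=0,\dots,w-1$, let $K_z$ be the set of spins $\varphi_x$ with some coordinate of $x$ congruent to $z$ modulo $w$. Then $|K_z|\le2da/\eta$.

Lemma 1 applies to $K_z$ with the constant $A$. Indeed, group each remaining cube of spins $\varphi$ with the blocks whose contacts it contains. Let each block with its contact in $K_z$ form a group of its own. For large $m$ we have $b\le w$, so every group fits in a cube of side $3(w+2b)\le9w$.

Fix a label $j$ and consider the upward sweep over $I=[\lambda_j,j/n]$. We take $j$ even; for odd $j$, replace $\varphi$ by $-\varphi$. The marginal of $\pi_\lambda$ on $\varphi$ is $\omega_\lambda/Z_\lambda$, where $Z_\lambda$ is the normalization and

$$\omega_\lambda(\varphi)=P_0(\varphi)\exp\Big[-u_j\sum_{x\in\Gamma_j}(1-\varphi_x)+r_\lambda(\varphi)\Big],\qquad r_\lambda=\sum_{i\ne j}(-1)^iu_i\sum_{x\in\Gamma_i}\varphi_x .$$

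For $\lambda\in I$, the $u_i$ with $i\ne j$ are increments of $F$ over disjoint intervals that avoid $(-1/(4n),1/(4n))$. By Lemma 2(a) their sum is at most $2\zeta$. Hence $|r_\lambda|\le2\zeta Ga\le a$.

The term $-F(\lambda-\theta_{2j})$ in $u_j$ decreases with $\lambda$, so it can only raise $\omega_\lambda$. Consequently

$$-\partial_\lambda\ln\omega_\lambda\le\gamma(\lambda):=2Ga\sum_{k\ne2j}F'(\lambda-\theta_k),\qquad\int_I\gamma\,d\lambda\le4\zeta Ga\le a.\tag{11}$$

The integral bound holds because the intervals $I-\theta_k$ with $k\ne2j$ do not overlap and again avoid $(-1/(4n),1/(4n))$.

By Lemma 2(b), the $P_0$-probability that $\varphi=+1$ on $K_z\cup\Gamma_j$ is at least $e^{-a}$. With $u_j\ge0$ and Lemma 2(c), we obtain on $I$

$$e^{-2a}\le Z_\lambda\le e^{a},\qquad\pi_\lambda(\varphi=+1\text{ on }K_z)\ge e^{-3a},\qquad\omega_\lambda(|M|\le2)\le e^{a-100\alpha Ja}.\tag{12}$$

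On the *plateau* $\lambda_j\le\lambda\le\lambda_j+1/(8n)$ we have $u_j\ge2(g-\zeta)\ge g$. There Lemma 2(d) and the choice of $G$ give

$$\pi_\lambda(E)\le e^{4a-\rho GJa/2}\le e^{-6\alpha Ja}(2e^\kappa)^{-|K_z|}.\tag{13}$$

### C. Activation of the frozen variable

The first dynamical step shows that a pulse erases the previous state.

**Lemma 3: (Activation)** *Whatever the state at $\lambda=\lambda_j$, there is a time $t_*$ on the plateau at which*
$$\mu\le w\,e^{2\alpha Ja}\,\pi+\nu ,$$
*where $\nu$ is a nonnegative measure of mass at most $(w+2)e^{-3\alpha Ja}$.*

*Proof.* The plateau lasts a time $\tau/(8n)$. By Eqs. (2) and (3), the entropy produced on it is at most $(2\kappa+1)N$. At some time $t_*$ on it, therefore, $\dot\Sigma\le8n(2\kappa+1)N/\tau$. Lemma 1, Pinsker's inequality, and Eq. (10) give

$$\|\mu-\mu^{K_z}\|_1\le(2A\dot\Sigma)^{1/2}\le e^{-3\alpha Ja}\quad\text{for all }z.\tag{14}$$

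By definition, $\mu^{K_z}(\sigma)\le\pi(\sigma)/\pi(\varphi_{K_z})$. Equations (2), (13), and (14) then show that $\mu(E)\le2e^{-3\alpha Ja}$.

Let $\mathcal G_z$ be the event that $K_z$ has at most $d\rho a/\eta$ negative spins. Each point belongs to at most $d$ of the $w$ sets $K_z$. Every configuration outside $E$ therefore lies in some $\mathcal G_z$.

On $\mathcal G_z$, reversing the negative spins of $K_z$ changes $\mathcal H_\lambda$ by at most $\kappa d\rho a/\eta=\alpha Ja$. With Eq. (12),

$$\pi(\varphi_{K_z})\ge e^{-\alpha Ja-3a}\ge e^{-2\alpha Ja}.$$

Thus $\mu^{K_z}\le e^{2\alpha Ja}\pi$ on $\mathcal G_z$. Insert this and Eq. (14) into $\mu\le\mu\mathbf 1_E+\sum_z\mu\mathbf 1_{\mathcal G_z}$. ∎

### D. Freezing of the variable

The second step shows that the sign of $M$ survives the end of the pulse.

**Lemma 4: (Freezing)** *Start the process from $\pi_\lambda$ at a time $t_*$ on the plateau. Then $M\le0$ at $\lambda=j/n$ with probability at most $2e^{-6\alpha Ja}$.*

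*Proof.* Let $\tilde\mu_t$ be the law of this process. Define

$$W_t=\omega_\lambda(\varphi)\,\pi_\lambda(s,s'|\varphi),\qquad f=\tilde\mu_t/W_t,\qquad y=\sum_\sigma W_tf^2 .$$

The weight $W_t$ is proportional to $\pi_\lambda$. In this proof, norms and $\mathcal E$ are taken with respect to it. Initially $y=1/Z_\lambda\le e^{2a}$.

Detailed balance gives

$$\dot y=-2\mathcal E(f)-\sum_\sigma W_tf^2\big(\dot\lambda\,\partial_\lambda\ln\omega_\lambda+v\big),\qquad v=\dot\lambda\,[V-\pi_\lambda(V|\varphi)].$$

Here $|v|\le\kappa N/\tau$, and $v$ has conditional mean zero given $\varphi$.

Put $\bar f=\pi_\lambda(f|\varphi)$. Lemma 1, with $K$ the set of all spins $\varphi$, gives $\|f-\bar f\|^2\le A\mathcal E(f)$. Hence

$$\Big|\sum_\sigma W_tf^2v\Big|=\Big|\sum_\sigma W_t(f^2-\bar f^2)v\Big|\le\frac{2\kappa N}{\tau}\sqrt{A\mathcal E(f)\,y}\le2\mathcal E(f)+\frac{A\kappa^2N^2}{2\tau^2}\,y .$$

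Together with Eq. (11), this yields

$$\dot y\le\Big(\dot\lambda\gamma+\frac{A\kappa^2N^2}{2\tau^2}\Big)y .$$

By Eq. (10), $A\kappa^2N^2/\tau\le1$ for large $m$. Therefore $y\le e^{3a+1}\le e^{4a}$ until $\lambda=j/n$. The Cauchy–Schwarz inequality and Eq. (12) give

$$\tilde\mu_t(|M|\le2)\le\big[y\,\omega_\lambda(|M|\le2)\big]^{1/2}\le e^{3a-50\alpha Ja}.$$

A jump from $M>0$ to $M\le0$ must start in $\{|M|\le2\}$. The spins $\varphi$ flip at a total rate of at most $\ell^d$. The expected number of such jumps is thus at most

$$\ell^d\tau\, e^{3a-50\alpha Ja}\le e^{-6\alpha Ja}.$$

At the initial time, $M\le0$ implies $E$, which has probability at most $e^{-6\alpha Ja}$ by Eq. (13). ∎

The evolution is linear and preserves positivity, so Lemmas 3 and 4 combine. For large $m$, the total failure probability is

$$2we^{-4\alpha Ja}+(w+2)e^{-3\alpha Ja}\le e^{-2\alpha Ja}.$$

The pulse $u_j$ is even about $\lambda_j$. The same proof therefore applies to a downward sweep, with the roles of $\theta_{2j-1}$ and $\theta_{2j}$ exchanged.

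**Corollary 2: (Memory of the last pulse)** *Whatever the state at $\lambda=\lambda_j$, the inequality $(-1)^jM>0$ holds with probability at least $1-e^{-2\alpha Ja}$ at the end of that pulse. The end is $\lambda=j/n$ in an upward sweep and $\lambda=(j-1)/n$ in a downward sweep.*

At each field $\lambda=j/n$ with $1\le j<n$, the two sweeps thus leave the grain in opposite frozen states.

### E. Entropy production

Let $\mathbb P$ be the law of the trajectory in the upward sweep. Let $\mathbb P^\dagger$ be the law of the time-reversed trajectory of a downward sweep started from $\mu_\tau$. By detailed balance,

$$\ln\frac{d\mathbb P}{d\mathbb P^\dagger}=\ln\frac{\mu_0(\sigma_0)}{\mu_\tau(\sigma_\tau)}-\sum_{\rm jumps}\Delta\mathcal H .$$

Taking the mean gives the standard identity $\Sigma=D(\mathbb P\|\mathbb P^\dagger)$ [14].

Let $\mathcal B$ be the event that $(-1)^jM>0$ at $\lambda=j/n$ for all $j=1,\dots,n-1$. Corollary 2 gives $\mathbb P(\mathcal B)\ge1-ne^{-2\alpha Ja}\ge\frac12$.

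In the downward sweep, the last pulse before $\lambda=j/n$ has label $j+1$. Each condition in $\mathcal B$ then has probability at most $e^{-2\alpha Ja}$, given the preceding history. Hence $\mathbb P^\dagger(\mathcal B)\le e^{-2\alpha Ja(n-1)}$.

Relative entropy decreases under coarse-graining, so

$$\Sigma\ge\mathbb P(\mathcal B)\ln\frac1{\mathbb P^\dagger(\mathcal B)}-\ln2\ge\alpha Ja(n-1)-\ln2 .$$

By Eq. (8), $n$ is proportional to $\sqrt\ell$. By Eq. (10), $\ell$ is comparable to $1/\delta$. Therefore

$$\Sigma/N\ge c'\ell^{-1/2}\ge c\sqrt\delta .\tag{15}$$

The ratio of consecutive values of $a$ tends to one as $m\to\infty$. The windows (10) thus cover all large $\tau$.

For noninteracting parts of a sample, $\Sigma$ is at least the sum of the entropy productions of the parts. The difference is the decrease of their total correlation, which cannot grow under independent evolution. Placing copies of the grain side by side proves Theorem 2(i).

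For part (ii), choose grain types $k=1,2,\dots$ whose successive values of $a$ have ratios between 2 and 4. Every large $\tau$ lies in the window of some type $k\le C\ln\ln\tau$.

In each range $2^p\le|x_d|<2^{p+1}$, reserve a fraction $1/(2k^2)$ of the coordinate $x_d$ for type $k$. Fill it with as many whole layers of such grains as fit, and leave all other spins free. In large centered cubes, whole grains of type $k$ then occupy a fraction at least $c/k^2$. Applying Eq. (15) to them proves part (ii). ∎

## V. WHAT DOES CALORIMETRY MEASURE?

Let $\xi$ be the configuration of an aged sample a time $\tau$ earlier. The law $\mu^\xi$, conditioned on $\xi$, describes the states accessible to that individual sample. Its average $\mu$ describes the ensemble. The frozen entropy is

$$S(\mu)-\mathbb E\,S(\mu^\xi)=\mathbb E\,D(\mu^\xi\|\pi)-D(\mu\|\pi).$$

Theorem 1(i) applies to every $\mu^\xi$, which gives the following.

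**Corollary 3: (Frozen entropy and calorimetric error)** *In an aged solid, the ensemble entropy exceeds the mean entropy of an individual sample by at most $CN\delta$. The error of the Clausius integral can be of order $N\sqrt\delta$.*

In the worst case, then, the measurement error exceeds the difference between the two definitions of entropy discussed in Refs. [1,4,5], by a factor that diverges with $\tau$.

Equation (5) also limits what the atom positions can add to the fundamental relation. In a temperature sweep without $S_{\rm v}$, both arguments of $S_{\rm eq}$ are proportional to the mean energy. One variable, which amounts to Tool's fictive temperature [15], then fixes the entropy per site to within $C\delta$.

The results have the following limits.

- The dynamics is that of Sec. II A. Conserved particle dynamics and quantum dynamics are not treated.
- The constant $\kappa$ includes $1/T$, so nothing is asserted about $T\to0$.
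- The extremal solid is a designed material that is not homogeneous. We do not claim that common materials attain the bound.
- That solid also describes a temperature sweep, with $\beta=1+\lambda$, $U=-V$, and $S_{\rm v}=-\mathcal H_0-V$. For temperature sweeps with $S_{\rm v}=0$, only the upper bound is proved.
- We do not know whether one solid can avoid the factor $(\ln\ln\tau)^{-2}$ in Theorem 2(ii).

## VI. SUMMARY

The conclusion of Ref. [1], that a solid has many equilibrium states under the same external conditions, has been made quantitative. On the timescale $\tau$, these states can displace the response and the Clausius integral by an amount of order $(\ln\tau)^{-1/[2(d-1)]}$ per site, integrated over a sweep, and by no more. Clausius's equality is therefore recovered in every solid of Definition 1, even when the thermodynamic limit is taken before the slow limit.

The recovery can be slower than the nucleation law, because one monotone sweep can activate and freeze the same variable many times. The entropy itself is less sensitive: the mean energy and mean response determine it to within $C(\ln\tau)^{-1/(d-1)}$ per site.

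## APPENDIX A: PROOF OF LEMMA 1

We combine bisection with the perturbation argument of Holley and Stroock [16], in the form used for entropy tensorization in Ref. [17].

Write ${\rm Ent}_\nu f=\nu(f\ln f)-\nu(f)\ln\nu(f)$, and let ${\rm Ent}_x$ be its single-site conditional version. Let $c_j$ be the best constant in

$${\rm Ent}_\nu f\le c_j\sum_x\nu({\rm Ent}_xf),\tag{A1}$$

over all Gibbs measures $\nu$ of range $R$ and strength $\kappa$ on subsets of a cube of side $2^j$, with any boundary condition. Clearly $c_0=1$.

Cut the cube into $2^d$ subcubes. The terms that meet more than one subcube have total oscillation at most $o_j=\kappa dR\,2^{j(d-1)}$. Removing them gives a product measure $\nu'$. By tensorization of entropy, $\nu'$ satisfies (A1) with constant $c_{j-1}$.

Both ${\rm Ent}_\nu f$ and $\nu({\rm Ent}_xf)$ are minima of $\nu[f\ln(f/u)-f+u]$. The minimum is over positive constants $u$ in the first case, and over positive functions independent of $\sigma_x$ in the second. The integrand is nonnegative, so

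$$c_j\le\max(\nu/\nu')\max(\nu'/\nu)\,c_{j-1}\le e^{o_j}c_{j-1}.$$

Thus $\ln c_j\le2\kappa dR\,2^{j(d-1)}$. Choosing $w\le2^j<2w$ gives $c_j\le A_w$.

Given $\sigma_K$, the measure $\pi$ is a product over the groups. It therefore satisfies (A1) with constant $A_w$. Take $f=\mu/\pi$ and average over $\sigma_K$:

$$D(\mu\|\mu^K)\le A_w\sum_x\pi({\rm Ent}_xf)\le A_w\sum_x\pi\big[{\rm Cov}_x(f,\ln f)\big]=A_w\dot\Sigma .$$

The middle step is Jensen's inequality. Applying (A1) to $1+\epsilon f$ and letting $\epsilon\to0$ gives the variance bound. ∎

## APPENDIX B: PROOF OF LEMMA 2

In the random-cluster representation [18], the zero-field Ising spins are independent fair signs on the open clusters. The open bonds satisfy the FKG inequality. They also dominate independent percolation in which each bond is closed with probability $\epsilon=2e^{-J}$. We use two facts about this percolation.

*Connectivity.* Two points of a cube fail to be connected inside it with probability at most $Ce^{-J}$.

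To see this, join them by at most $d$ axis-parallel segments, each lying in a square section of the cube. If the ends of a segment are disconnected in that square, a self-avoiding dual path of $k$ closed bonds separates them. It passes within distance $Ck$ of one of them. There are at most $Ck^23^k$ such paths, and summation over $k\ge1$ gives the bound.

*A giant cluster.* Deuschel and Pisztora [19] proved the following for site percolation of sufficiently high density in $d\ge2$. For large $\ell$, a cube of side $\ell$ contains a cluster with more than three quarters of its sites, except with probability at most $e^{-c\ell^{d-1}}$.

Call a site open when all its bonds in the positive directions are open. This transfers the result to bond percolation with some fixed closing probability $\epsilon_0>0$.

If $\epsilon\le\epsilon_0^k$, the closed bonds are dominated by the intersection of $k$ independent closed sets of density $\epsilon_0$. If this intersection prevents a giant cluster, so does each of the $k$ sets. The failure probability is thus at most $e^{-cka}$, and $k$ may be taken proportional to $J$.

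(a) Oddness follows from spin reversal and monotonicity from FKG. Let $\mathcal C_x$ be the cluster of the contact in its block. Summing over cluster signs gives, for $h\ge0$,

$$\langle s\rangle_h=\frac{\mathbb E\big[\tanh(h|\mathcal C_x|)\prod_{\mathcal C}\cosh(h|\mathcal C|)\big]}{\mathbb E\prod_{\mathcal C}\cosh(h|\mathcal C|)}\ge\mathbb E\tanh(h|\mathcal C_x|).$$

The inequality is FKG, since both factors increase when a bond is opened.

By connectivity and Markov's inequality, $|\mathcal C_x|\ge b^d/2$ except with probability $Ce^{-J}$. At $h=1/(8n)$ we have $hb^d/2=b_0^d/16\ge J/2$. Hence $1-\langle s\rangle_h\le Ce^{-J}$, and

$$\zeta\le(1-\langle s\rangle_h)\cosh^2g\le Ce^{-J/2}.$$

(b) By FKG and connectivity, all points of $K$ are joined to one fixed point with probability at least $(1-Ce^{-J})^{|K|}$. Their cluster is positive with probability $1/2$.

(c) A cluster containing more than three quarters of $Q$ forces $|M|>\ell^d/2>2$. The giant-cluster estimate gives the claim and defines $\alpha$.

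(d) For each cell, let $X$ be the fraction of its points that are not connected, inside the cell, to its contact $x\in\Gamma_j$. The fraction of negative spins in the cell is at most $X+(1-\varphi_x)/2$. Therefore

$$\mathbf 1_E\,e^{-g\sum_{x\in\Gamma_j}(1-\varphi_x)}\le\exp\Big(-2g\rho Ga+2g\sum_{\rm cells}X\Big).$$

The right-hand side decreases when bonds are opened, so its mean is bounded by the mean in independent percolation. There the variables $X$ are independent, and

$$\mathbb E e^{2gX}\le1+e^{2g}\,\mathbb EX\le1+Ce^{-J/2}.$$

Since $2g=J/2$, the claim follows. ∎
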